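\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TSTs}{$\mathrm{TST}^\sigma$}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title{A polarity for New Foundations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polarity is an involution $\sigma$ of the universe such that $x\in y$ if and only if $\sigma x\notin\sigma y$. We show that if Quine's set theory NF is consistent, then it has a model with a polarity, whose graph is even a set of the model. This proves the duality conjecture: it is consistent with NF that no sentence changes its truth value when $\in$ and $\notin$ are exchanged. The same construction gives the exact consistency strength, over ZF, of the existence of a set which higher order logic cannot distinguish from its power set.
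\end{abstract}

\maketitle

\section*{Introduction}
The axioms of Quine's theory NF~\cite{quine} are extensionality and comprehension for \emph{stratified} formulas, those obtained from formulas of the simple theory of types TST by erasing the types. In this theory every set has a complement, so that membership and non-membership play similar parts. Let $\hat\varphi$, the \emph{dual} of $\varphi$, be the result of replacing $\in$ by $\notin$ throughout $\varphi$. Then NF proves $\varphi\leftrightarrow\hat\varphi$ for each stratified sentence $\varphi$, but not for each sentence~\cite{forster,BF}.

The \emph{duality conjecture} says that the full scheme $\varphi\leftrightarrow\hat\varphi$ is consistent with NF. The scheme holds in any model which has an \emph{antimorphism}, that is, a permutation $\sigma$ of the universe with $x\in y\leftrightarrow\sigma x\notin\sigma y$. As in projective geometry (cf.~\cite{dual}), an antimorphism of order two is called a \emph{polarity}.

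Bowler and Forster~\cite{BF} proved that every model of NF has a permutation model containing a non-trivial $\in$-automorphism. They left open the existence of antimorphisms, and the conjecture itself. The consistency proof of NF by Holmes and Wilshaw~\cite{HW} does not provide an antimorphism.

We settle both questions: \emph{if NF is consistent, then so is NF + ``some set is a polarity''} (Theorem~\ref{main}).

The method also answers a question about ordinary set theory. Call a set $B$ \emph{ambiguous} if the full type structures over $B$ and over its power set satisfy the same sentences. By Specker's argument~\cite{sp53}, the axiom of choice excludes such sets. Friedman~\cite{friedman} raised the question of their consistency with ZF, and connected statements of this kind with subtle cardinals. We show that \emph{the existence of an ambiguous set is equiconsistent with an explicit large cardinal axiom}, which lies between an inaccessible cardinal and an $\omega$-Erd\H{o}s cardinal (Theorem~\ref{ambset} and Remark~\ref{strength}).

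The starting point is Krivine's program for the axiom of choice~\cite[Section~5]{krivine}. His model is the product of two factors, only one of which is well founded. A functional from one factor to the other has a countable image, and from this he deduces that every set is named by an ordinal together with an element of a fixed set. We use this way of naming sets, one factor at a time, to compute power sets. Our atoms form two independent factors, and a subset is named by a finite sequence from each of them, together with an element of a well ordered set. The names give surjections in both directions between a power set and a much simpler set, hence an isomorphism one type higher. We work with finite supports, and use no theorem of realizability.

Several other ideas are borrowed. The passage from type theory to NF is Specker's~\cite{sp62}, and the use of Ramsey's theorem is Jensen's~\cite{jensen}. Theorems~\ref{local} and~\ref{shift} have the form of Holmes's \emph{tangled webs of cardinals} (see~\cite{holmes} and the early versions of~\cite{HW}), although our construction is different and does not depend on his. The covering of a power set by finite supports occurs, for Mostowski's model, in~\cite{HS}. The Cantor--Bernstein theorem is applied to involutions in~\cite{BF}.

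\subsection*{Outline of the paper}
\begin{description}
\item[Section 1] Reduction of the problem to a type theory with an involution in each type.
\item[Section 2] The atoms. The first factor is built on a tree, and makes the types resemble each other. The second is made of pairs, and carries the polarity.
\item[Section 3] The models of type theory given by finite supports. Their first types depend only on a bounded part of the tree.
\item[Section 4] Computation of power sets with their involutions. Raising the types amounts to going up one step in the tree and exchanging two kinds of pairs.
\item[Section 5] A model of NF with a polarity.
\item[Section 6] Ambiguous sets in ZF.
\end{description}

\section{Type theory with a polarity}\label{types}
The language of TST has a sort for each $k\in\NN$, with equality in each sort and a relation $\in$ between the sorts $k$ and $k+1$. Its axioms are extensionality and comprehension.

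The theory \TSTs\ has in addition a function symbol $\sigma$ from each sort to itself, which may occur in comprehension, and the axioms
\[
\sigma\sigma x=x,\qquad x\in y\leftrightarrow\sigma x\notin\sigma y .
\]
The formula $\varphi^+$ is obtained by raising by one all the sorts in $\varphi$. If $\MM$ is a structure for this language, $\MM^+$ is obtained by deleting the sort $0$ and renumbering the others. Thus $\MM^+\models\varphi$ iff $\MM\models\varphi^+$. The \emph{ambiguity scheme} consists of the sentences $\varphi\leftrightarrow\varphi^+$.

The following is Specker's theorem~\cite{sp62}, with one more symbol.

\begin{thm}\label{specker}
If \TSTs\ is consistent with the ambiguity scheme, then NF has a model in which some set is a polarity.
\end{thm}
\begin{proof}
Let $\MM$ be a countable recursively saturated model of \TSTs\ and ambiguity. Suppose that $\vec a$ satisfies in $\MM$ the same formulas as $\vec b$ in $\MM^+$; this is true for the empty sequences. Given $a$, the formulas $\varphi(\vec a,a)\leftrightarrow\varphi^+(\vec b,x)$ form a finitely satisfiable recursive type in $x$, which is therefore realized. The same holds in the other direction. By back and forth, we get an isomorphism $h:\MM\to\MM^+$.

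On the sort $0$, define $x\mathrel Ey$ by $x\in h(y)$. The map $h^k$ is a bijection from the sort $0$ onto the sort $k$. It commutes with $\sigma$, and $x\mathrel Ey$ iff $h^k(x)\in h^{k+1}(y)$. Hence a stratified formula in $E$ and $\sigma$, where $\sigma x$ has the type of $x$, holds exactly when its typed version holds in $\MM$ of the corresponding images.

It follows that $E$ satisfies the axioms of NF, that $\sigma$ is a polarity for $E$, and that the graph of $\sigma$ is a set, by comprehension.
\end{proof}

\begin{rem}\label{nochoice}
A known obstruction~\cite{forster,BF} shows what the model must contain. A polarity has no fixed point, since $\sigma x=x$ gives $x\in x\leftrightarrow x\notin x$. If a set $X$ had exactly one element in each pair $\{x,\sigma x\}$, we would have $\sigma X=X$. So these pairs have no choice function.
\end{rem}

\section{The two factors}\label{factors}
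We work in ZFC; we shall see in Section~\ref{nf} that much less is needed for Theorem~\ref{main}. The true power set operation is written $\wp$. We set $C_0=\omega$ and $C_{\beta+1}=\wp(C_\beta)$, with unions at limits. These sets increase with $\beta$, and $C_\beta$ has cardinality $\beth_\beta$.

\subsection*{The tree}
A \emph{node} is a non-empty set of ordinals, of order type at most $\omega$. If a node $s$ has at least two elements, its \emph{parent} is $s^+=s\setminus\{\min s\}$, and $s$ is a \emph{child} of $s^+$. We write $s^{+n}$ for the result of deleting the first $n$ elements of $s$, and $t\le s$ if $s=t^{+n}$ for some $n\ge0$.

The nodes $t\le s$ form the \emph{cone} of $s$. They are the sets $x\cup s$, where $x$ is a finite set of ordinals less than $\min s$.

Fix a node $r$. Its \emph{tree} $T$ is the union of the cones of all the nodes $r^{+n}$.

\subsection*{The first factor}
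A \emph{label} is a couple $(s,\gamma)$ with $s\in T$ and $\gamma\in C_{\min s}$. We call $s$ its \emph{site} and $\gamma$ its \emph{colour}. A \emph{$T$-structure} is a set equipped with:
\begin{itemize}
\item a label for each element;
\item a partial function $p$, such that the site of $p(u)$ is a child of the site of $u$;
\item a relation $R$, such that $R(u,v)$ may hold only if the site of $v$ is the parent of the site of $u$.
\end{itemize}
A \emph{substructure} is a subset closed under $p$, with the induced structure. The minimum of the site decreases along $p$, so a finite set generates a finite substructure. Two $T$-structures with a common substructure can be amalgamated: take their disjoint union over it, with no new instance of $R$.

A $T$-structure is \emph{generic} if every finite $T$-structure embeds in it, and every isomorphism between two of its finite substructures extends to an automorphism.

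\begin{lem}\label{generic}
There is a generic $T$-structure, of cardinality at most the number of labels.
\end{lem}
\begin{proof}
If we allow only finitely many labels, the finite $T$-structures form a Fra\"iss\'e class. Its limit~\cite[Section~7.1]{hodges} is generic for these labels.

For the general case, take a language with a unary predicate for each label, and binary predicates for $R$ and for the graph of $p$. For each $T$-structure $F$ on a set $\{1,\ldots,m\}$, add a function symbol $h_F$ with $2m+1$ arguments. Write down the following axioms:
\begin{itemize}
\item the labels are mutually exclusive and $p$ is a partial function;
\item for each two labels, $p$ and $R$ connect elements with these labels only if their sites permit it;
\item each $F$ has a copy closed under $p$;
\item if $\vec x$ and $\vec y$ enumerate two such copies of $F$, then $z\mapsto h_F(\vec x,\vec y,z)$ is a permutation which sends $\vec x$ to $\vec y$ and preserves $R$, $p$ and each label (one axiom for each label).
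\end{itemize}
Finitely many of these axioms mention finitely many labels, so they hold in an expansion of one of the Fra\"iss\'e limits above. By compactness, there is a model of all of them, of cardinality at most that of the language.

Keep only the elements which have a label, and all of whose iterated images under $p$ have a label. This part of the model contains the copies of the $F$'s and is preserved by the permutations given by the $h_F$. It is the required structure.
\end{proof}

We fix a generic $T$-structure $U$, and write $U_s$ for the set of its elements of site~$s$.

\subsection*{The second factor}
Consider the finite structures equipped with:
\begin{itemize}
\item an involution $q\mapsto\bar q$ without fixed point, whose orbits are called \emph{pairs};
\item a division of the pairs into two \emph{kinds}, $0$ and $1$;
\item a linear order $<$ on the set of all pairs;
\item for any two pairs $P'<P$, an element $c(P,P')$ of $P'$.
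\end{itemize}
Thus each pair chooses an element in each smaller pair. Substructures are the unions of pairs. To amalgamate two such structures over a substructure, take their disjoint union over it, extend the two orders to a linear order, and define the missing values of $c$ arbitrarily.

Let $Q$ be the Fra\"iss\'e limit of this class, and $Q_i$ the union of its pairs of kind~$i$. The class is unchanged when the two kinds are exchanged.

\subsection*{The group}
The \emph{atoms} are the elements of the disjoint union $U\cup Q$. There is no relation between the two factors, and we set $G=\Aut(U)\times\Aut(Q)$. A finite substructure of $U\cup Q$ is the union of a finite substructure of each factor. If $F$ is one, we have:
\begin{enumerate}
\item\label{hom} every isomorphism from $F$ onto another substructure extends to an element of $G$;
\item\label{ext} every finite structure having $F$ as a substructure embeds in $U\cup Q$ over $F$;
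\item\label{alg} every atom outside $F$ is moved by an element of $G$ which fixes $F$ pointwise.
\end{enumerate}
Property~(\ref{hom}) holds by construction. For~(\ref{ext}), take any embedding and correct it by~(\ref{hom}). For~(\ref{alg}), let $F_1$ be generated by $F$ and the given atom. Amalgamate two copies of $F_1$ disjointly over $F$, then apply~(\ref{ext}) and~(\ref{hom}).

\section{Models with finite supports}\label{models}
Let $G$ act on a set $X$. A set of atoms \emph{supports} $x\in X$ if every element of $G$ which fixes it pointwise fixes $x$. By a \emph{$G$-set}, we mean a set with an action of $G$ in which every element has a finite support. A map between $G$-sets is \emph{invariant} if it commutes with the action. If $X$ is a $G$-set, $\PP(X)$ is the $G$-set of those subsets of $X$ which have a finite support.

An \emph{involutive set} is a $G$-set $X$ with an invariant involution $\sigma$. A \emph{morphism} is an invariant map which commutes with the involutions. We make $\PP(X)$ an involutive set by means of
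\[
Z\mapsto Z^*=\{x\in X\;;\;\sigma x\notin Z\}.
\]
If $f:X\to X'$ is a morphism, then $Z\mapsto f^{-1}[Z]$ is a morphism from $\PP(X')$ to $\PP(X)$. It is injective when $f$ is surjective.

For $s\in T$ and $i\in\{0,1\}$, we define:
\begin{itemize}
\item $X_s$, the $G$-set of finite sequences of elements of $U_s\cup Q$;
\item $K_i=Q_i\cup\{0,1\}$, where $G$ fixes $0$ and $1$, with the involution $y\mapsto\bar y$ extended by $\bar0=1$ and $\bar1=0$;
\item $A(s,i)=X_s\times K_i$, with the involution $\sigma(x,y)=(x,\bar y)$;
\item $\MM(s,i)$, the structure whose sort $k$ is the involutive set $\PP^{k+1}(A(s,i))$, with the true membership relation.
\end{itemize}

\begin{lem}\label{model}
$\MM(s,i)$ is a model of \TSTs.
\end{lem}
\begin{proof}
Extensionality is clear, and the two axioms on $\sigma$ follow from the definition of $Z^*$. The group $G$ acts on $\MM(s,i)$ by automorphisms. So a set defined by a formula is supported by the union of supports of its parameters, which gives comprehension.
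\end{proof}

\subsection*{Levels}
An atom is \emph{below $s$} if it belongs to $Q$ or has a site $\le s$. A $G$-set \emph{has level $s$} if each of its elements has a finite support made of atoms below $s$. For instance, $A(s,i)$ has level $s$.

\begin{lem}\label{level}
If $X$ has level $s$ and $s^+$ exists, then $\PP(X)$ has level $s^+$.
\end{lem}
\begin{proof}
Let $Z\subseteq X$ be supported by a finite substructure $F$, and let $F'$ be the substructure formed by the atoms of $F$ below $s^+$. We show that $F'$ supports $Z$.

Let $g\in G$ fix $F'$ pointwise, and let $x\in Z$. Take a finite substructure $E$, made of atoms below $s$, which supports $x$. The atoms of $F\setminus F'$ belong to $U$ and are not below $s^+$. So they lie outside $E\cup g[E]$, and $R$ does not connect them with any atom of $E\cup g[E]$. Their images under $p$ are in $F$. Therefore the map equal to $g$ on $F'\cup E$, and to the identity on $F$, is an isomorphism from $F\cup E$ onto $F\cup g[E]$.

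Extend it to $h\in G$. Then $gx=hx\in hZ=Z$. Thus $gZ\subseteq Z$, and the same argument applies to $g^{-1}$.
\end{proof}

\begin{lem}\label{count}
i) Each element of a $G$-set of level $s$ is supported by the terms of a sequence in $X_s$.

ii) The stabilizer $G_t$ of a finite sequence of atoms $t$ has at most $\beth_{\min s}$ orbits on $A(s,i)$.
\end{lem}
\begin{proof}
i) By~(\ref{ext}), each atom of site $\le s$ is of the form $p^k(u)$ with $u\in U_s$. An element of $G$ which fixes $u$ fixes $p^k(u)$.

ii) By~(\ref{hom}), the orbit of $a\in A(s,i)$ under $G_t$ is determined by the isomorphism type over $t$ of the finite substructure generated by $t$ and $a$, together with the position of $a$ in it. The atoms generated by $a$ are below $s$, so there are at most $\beth_{\min s}$ possible labels for each of them. The rest of the description is finite.
\end{proof}

\subsection*{The first sorts depend on the first ordinals}
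In the next theorem, we compare two instances of the whole construction. The objects of the second one are written with a prime.

\begin{thm}\label{local}
Suppose that the nodes $s\in T$ and $s'\in T'$ have at least $n+1$ elements, and the same first $n+1$ elements. Then, for any $i$ and $i'$, the models $\MM(s,i)$ and $\MM'(s',i')$ satisfy the same sentences with sorts less than $n$.
\end{thm}
\begin{proof}
Exchanging the names of the kinds in $Q'$ if necessary, we may assume $i=i'$. Let $w=s^{+n}$ and $w'=s'^{+n}$. These nodes have the same minimum. We identify their cones by $x\cup w\mapsto x\cup w'$, which preserves parents and minima, and sends $s$ to $s'$.

Let $I$ be the set of isomorphisms from a finite substructure of $U\cup Q$ below $w$ onto a finite substructure of $U'\cup Q'$ below $w'$. By~(\ref{ext}), each $f\in I$ can be extended in $I$ so as to have any given atom below $w$ in its domain, or any given atom below $w'$ in its range.

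Put $Y_k=\PP^k(A(s,i))$ for $k\le n$, and define $Y'_k$ likewise. By Lemma~\ref{level}, these sets have level $w$ and $w'$ respectively. For $f\in I$, we define a relation $\approx_f$ between $Y_k$ and $Y'_k$, by induction on $k$.
\begin{itemize}
\item For $k=0$: $x\approx_fx'$ iff the atoms occurring in $x$ are in $\dom f$, and $x'$ is obtained by applying $f$ to them.
\item For $k+1$: $Z\approx_fZ'$ iff $\dom f$ supports $Z$, $\ran f$ supports $Z'$, and we have $x\in Z\leftrightarrow x'\in Z'$ whenever $f\subseteq f_1\in I$ and $x\approx_{f_1}x'$.
\end{itemize}
We prove the following properties together, by induction on $k$.
\begin{itemize}
\item[(a)] If $f\subseteq f_1$ and $x\approx_fx'$, then $x\approx_{f_1}x'$.
\item[(b)] If $x\approx_fx'$, then $\sigma x\approx_f\sigma x'$, and $gx\approx_{g'fg^{-1}}g'x'$ for $g\in G$ and $g'\in G'$.
\item[(c)] $\approx_f$ is a bijection from the elements of $Y_k$ supported by $\dom f$ onto the elements of $Y'_k$ supported by $\ran f$.
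\end{itemize}
For $k=0$, they follow from~(\ref{alg}). In the induction step, (a) and~(b) are immediate from the definition. For~(c), let $Z\subseteq Y_k$ be supported by $\dom f$, and let $x'\in Y'_k$. Since $Y'_k$ has level $w'$, there are $f_1\supseteq f$ and $x_1$ with $x_1\approx_{f_1}x'$.

Suppose that we also have $x_2\approx_{f_2}x'$ with $f_2\supseteq f$. By~(a), we may extend $f_1$ and $f_2$ so that they have the same range. Then $f_2^{-1}f_1$ extends to some $g\in G$, which fixes $\dom f$ pointwise, and $f_1g^{-1}=f_2$. By~(b) we get $gx_1\approx_{f_2}x'$, hence $gx_1=x_2$ by~(c). Thus $x_1\in Z$ iff $x_2\in Z$.

We may therefore define $Z'$ as the set of those $x'$ for which $x_1\in Z$. It is supported by $\ran f$, by~(b), and it is the only set such that $Z\approx_fZ'$. The argument is symmetric, so~(c) holds for $k+1$.

Now let $\vec x\approx_f\vec x\,'$ term by term, in $Y_1,\ldots,Y_n$. These sequences satisfy the same atomic formulas, by (b), (c) and the definition of $\approx_f$. Any further element on one side can be matched on the other after extending $f$, by (a) and~(c). By induction, they satisfy the same formulas with sorts less than $n$. Take $f$ empty to conclude.
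\end{proof}

\section{Power sets}\label{powers}
In this section we fix $s\in T$ such that $s^+$ exists, and $i\in\{0,1\}$. We write
\[
A=A(s,i),\qquad A'=A(s^+,1-i).
\]
We shall find surjective morphisms between $\PP(A)$ and $A'$, in both directions. The first factor provides surjections, and the second makes them commute with the involutions.

\subsection*{Names for subsets}
\begin{lem}\label{names}
There is an invariant surjection $\pi:X_{s^+}\to\PP(A)$.
\end{lem}
\begin{proof}
Choose a representative $t$ in each orbit of $X_{s^+}$. By Lemma~\ref{count}(ii), the number of subsets of $A$ fixed by $G_t$ is at most $2^{\beth_{\min s}}\le\beth_{\min s^+}$. Choose a surjection $e_t$ from $C_{\min s^+}$ onto the set of these subsets.

For $g\in G$ and $u\in U_{s^+}$ of colour $\gamma$, we set
\[
\pi\big((gt)\cat u\big)=g\,e_t(\gamma).
\]
This depends only on $gt$ and $\gamma$, since $G_t$ fixes $e_t(\gamma)$. On the other sequences, $\pi$ takes the value $\emptyset$. The map $\pi$ is invariant, because $G$ preserves colours.

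Let $Z\in\PP(A)$. By Lemmas~\ref{level} and~\ref{count}(i), it is supported by a sequence $gt\in X_{s^+}$, where $t$ is a representative. So $g^{-1}Z=e_t(\gamma)$ for some $\gamma$, and there is an atom of $U_{s^+}$ with this colour.
\end{proof}

\begin{lem}\label{decode}
Let $N$ be the set of those $Z\in\PP(A)$ which contain neither $(\emptyset,0)$ nor $(\emptyset,1)$. There is an invariant surjection $\rho:N\to A'$.
\end{lem}
\begin{proof}
For an atom $v\in U_{s^+}\cup Q$, put $S_v=\{u\in U_s\;;\;R(u,v)\}$ if $v\in U_{s^+}$, and $S_v=\{v\}$ if $v\in Q$. By~(\ref{ext}), these sets are non-empty and pairwise distinct.

For $t=(v_1,\ldots,v_m)\in X_{s^+}$, let $d(t)$ be the set of all $(x,0)$, where $x$ is a constant sequence of some length $k\in\{1,\ldots,m\}$ with its value in $S_{v_k}$. This set is supported by $t$ and determines $t$. So $d$ is an invariant injection from $X_{s^+}$ into $N$.

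If $Z=d(t\cat q)$ with $q\in Q_{1-i}$, we set $\rho(Z)=(t,q)$. If $Z=d(t\cat u)$ with $u\in U_{s^+}$ of colour $\gamma\in\{0,1\}$, we set $\rho(Z)=(t,\gamma)$. In all other cases, $\rho(Z)=(\emptyset,0)$.
\end{proof}

\subsection*{The exchange of the two kinds}
\begin{lem}\label{there}
There is a morphism $D:K_{1-i}\to\PP(K_i)$.
\end{lem}
\begin{proof}
Put $D(0)=\emptyset$ and $D(1)=K_i$. Let $q\in Q_{1-i}$, and let $P$ be its pair. We put $1$ in $D(q)$, but not $0$. If $y\in Q_i$, its pair $P'$ is different from $P$, since it is of the other kind. We put $y$ in $D(q)$ iff
\[
\big(P'<P\text{ and }y=c(P,P')\big)\quad\text{or}\quad\big(P<P'\text{ and }q=c(P',P)\big).
\]
The set $D(q)$ is supported by $q$, and $D$ is invariant. In each case, replacing both $q$ by $\bar q$ and $y$ by $\bar y$ reverses the truth value of $y\in D(q)$. This means that $D(\bar q)=D(q)^*$.
\end{proof}

\begin{lem}\label{back}
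There is a morphism $E:\PP(K_i)\to K_{1-i}$.
\end{lem}
\begin{proof}
Let $Z\in\PP(K_i)$. Since $\Aut(U)$ acts trivially on $K_i$, the set $Z$ is supported by the union of a finite set $L$ of pairs.

Let $\xi$ be any function which chooses an element in each pair of $Q$; it need not have a finite support. Call $y\in Q_i$ a \emph{witness} for $L$ and $\xi$ if its pair $P$ is greater than all the pairs of $L$, and $c(P,P')=\xi(P')$ for each $P'\in L$. Witnesses exist, by~(\ref{ext}). If $y$ is one, so is $\bar y$. By~(\ref{hom}), any witness is sent to any other by an automorphism fixing $\bigcup L$ pointwise.

Thus the witnesses are either all in $Z$ or all outside $Z$. Put $b_Z(\xi)=1$ in the first case and $b_Z(\xi)=0$ in the second. This does not depend on the choice of $L$, since a witness for a larger set is a witness for $L$. We have
\[
b_{gZ}(g\xi)=b_Z(\xi),\qquad b_{Z^*}=1-b_Z,
\]
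and $b_Z(\xi)$ depends only on the restriction of $\xi$ to $L$.

If $b_Z$ is constant, let $E(Z)$ be its value. Then $E(gZ)=E(Z)$ and $E(Z^*)=\overline{E(Z)}$.

Otherwise, call a pair \emph{essential} if two functions $\xi$ which differ only at this pair give different values of $b_Z$. Let $P_1<\dots<P_m<P$ be the essential pairs. Then $b_Z(\xi)$ depends only on the values of $\xi$ at these pairs. Identify each $P_k$ with $\{0,1\}$, by sending $c(P,P_k)$ to $1$. When we fix $\xi(P)=q$, the function $b_Z$ becomes a function from $\{0,1\}^m$ to $\{0,1\}$, which we read as a binary word of length $2^m$.

The two elements of $P$ give different words, since $P$ is essential. Let $q(Z)$ be the one whose word is lexicographically greater. The definition is canonical, so $q(gZ)=gq(Z)$. Passing to $Z^*$ keeps the essential pairs and complements both words, so $q(Z^*)=\overline{q(Z)}$.

If $q(Z)\in Q_{1-i}$, we set $E(Z)=q(Z)$. If $q(Z)\in Q_i$, we set $E(Z)=1$ when $q(Z)\in Z$, and $E(Z)=0$ when $q(Z)\notin Z$. In this last case too, $E(Z^*)=\overline{E(Z)}$, because $\overline{q(Z)}\in Z^*$ iff $q(Z)\notin Z$.
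\end{proof}

\subsection*{Raising the types}
\begin{thm}\label{shift}
$\MM(s,i)^+$ is isomorphic to $\MM(s^+,1-i)$.
\end{thm}
\begin{proof}
We define a map from $A'$ to $\PP(A)$ by
\[
(t,0)\mapsto\pi(t),\qquad(t,1)\mapsto\pi(t)^*,\qquad(t,q)\mapsto X_s\times D(q)\quad\text{for }q\in Q_{1-i}.
\]
It is a morphism by Lemma~\ref{there}, and it is surjective by Lemma~\ref{names}.

For the other direction, let $N^*=\{Z^*\;;\;Z\in N\}$. Its elements contain both $(\emptyset,0)$ and $(\emptyset,1)$, so it is disjoint from $N$. For $Z\in N$, we send $Z$ to $\rho(Z)$ and $Z^*$ to $\sigma\rho(Z)$. The rest of $\PP(A)$ is stable under $G$ and under the involution. On this part, we send $Z$ to
\[
\big(\emptyset,\;E(\{y\in K_i\;;\;(\emptyset,y)\in Z\})\big).
\]
We get a morphism from $\PP(A)$ to $A'$ by Lemma~\ref{back}, and it is surjective by Lemma~\ref{decode}.

Taking inverse images, we obtain two injective morphisms
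\[
f:\PP^2(A)\to\PP(A'),\qquad f':\PP(A')\to\PP^2(A).
\]
The Cantor--Bernstein bijection is equal to $f$ on the set
\[
\bigcup_{k\in\NN}(f'f)^k\big[\PP^2(A)\setminus\ran f'\big]
\]
and to $f'^{-1}$ outside it. This set is stable under $G$ and under the involution, so the bijection is an isomorphism of involutive sets. It goes from the sort $1$ of $\MM(s,i)$ onto the sort $0$ of $\MM(s^+,1-i)$, and extends to the higher sorts by direct images.
\end{proof}

\begin{rem}
One kind of pairs would not do. Suppose that an involutive set $X$ has morphisms $f$ into $Y$ and $f'$ into $\PP(Y)$. Then $\{x\;;\;f(x)\in f'(x)\}$ has exactly one element in each pair $\{x,\sigma x\}$. So the pairs without a choice function required by Remark~\ref{nochoice} cannot be the same in two consecutive types. Here they alternate, and no sentence can tell the two kinds apart.
\end{rem}

\section{A model of NF with a polarity}\label{nf}
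\begin{lem}\label{ramsey}
For every finite set $\Phi$ of sentences, there is a model of \TSTs\ which satisfies $\varphi\leftrightarrow\varphi^+$ for each $\varphi\in\Phi$.
\end{lem}
\begin{proof}
Let $n$ be greater than all the sorts occurring in $\Phi$. For each set $s$ of $n+1$ integers, carry out the construction on the tree of $s$, and let $\chi(s)$ be the set of those $\varphi\in\Phi$ which hold in $\MM(s,0)$.

By the finite Ramsey theorem, there is a set $r$ of $n+2$ integers such that $\chi$ is constant on the subsets of $r$ with $n+1$ elements. Moreover, we may take $r\subseteq\{0,\ldots,\ell\}$, where $\ell$ depends only on $n$ and on the size of $\Phi$.

Now carry out the construction on the tree of $r$. Let $s$ be the set of the first $n+1$ elements of $r$, and let $\varphi\in\Phi$. By Theorem~\ref{local}, $\MM(r,0)\models\varphi$ iff $\varphi\in\chi(s)$. By Theorems~\ref{shift} and~\ref{local},
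\[
\MM(r,0)\models\varphi^+\iff\MM(r^+,1)\models\varphi\iff\varphi\in\chi(r^+).
\]
Since $\chi(s)=\chi(r^+)$, the model $\MM(r,0)$ is as required.
\end{proof}

By compactness and Theorem~\ref{specker}, ZFC therefore proves that NF has a model with a polarity. To get consistency relative to NF itself, we use Mac Lane's set theory MAC. This is Zermelo's theory with foundation, transitive containment and choice, in which separation is restricted to bounded formulas. We need two published facts: MAC is consistent if TST with the axiom of infinity is~\cite{mathias}, and NF proves the axiom of infinity~\cite{sp53}. Since the axioms of TST become axioms of NF when the types are erased, the consistency of NF implies that of MAC.

\begin{thm}\label{main}
If NF is consistent, then so is NF + ``some set is a polarity''. In particular, NF is then consistent with the scheme $\varphi\leftrightarrow\hat\varphi$, for all sentences $\varphi$.
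\end{thm}
\begin{proof}
Suppose that this theory is inconsistent. By Theorem~\ref{specker}, a contradiction follows from finitely many axioms of \TSTs\ and the sentences $\varphi\leftrightarrow\varphi^+$, for $\varphi$ in some finite set $\Phi$. This derivation uses only finitely many sorts.

The numbers $n$ and $\ell$ of Lemma~\ref{ramsey} are now fixed standard integers. The proof of that lemma uses finitely many finite trees, with colours in $\wp^\ell(\omega)$. By Lemma~\ref{generic}, the atoms may be taken in this same set. The groups, the sorts that we need and the maps between them are then obtained by a fixed finite number of products and power sets, and by separation with quantifiers bounded by these sets. The satisfaction of the finitely many formulas involved is expressed by relativization. The remaining tools are countable Fra\"iss\'e limits, compactness for a well ordered language, and the choices made in Lemma~\ref{names}, all of which are available in MAC.

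So MAC proves that these finitely many sentences hold in a structure. It is therefore inconsistent, and so is NF.

Finally, a polarity is an isomorphism from the universe with $\in$ onto the universe with $\notin$, which gives $\varphi\leftrightarrow\hat\varphi$.
\end{proof}

\section{Ambiguous sets in ZF}\label{zf}
A set $B$ is \emph{ambiguous} if the structures $(B,\wp(B),\wp^2(B),\ldots)$ and $(\wp(B),\wp^2(B),\ldots)$ satisfy the same sentences of TST. All the types must now be treated together, so we use an infinite node. Ramsey's theorem is replaced by the following axiom.

\smallskip\noindent
(S)\quad\emph{There is a strictly increasing sequence $(\alpha_k)_{k\in\NN}$ of limit ordinals such that, for every $k$, we have the elementary equivalence}
\[
(V_{\alpha_{k+1}},\in,\alpha_0,\ldots,\alpha_k)\equiv(V_{\alpha_{k+2}},\in,\alpha_1,\ldots,\alpha_{k+1}).
\]

\begin{thm}\label{ambset}
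The theories ZF + ``there is an ambiguous set'' and ZFC + {\rm(S)} are equiconsistent.
\end{thm}
\begin{proof}
Assume first ZFC + (S), and carry out the construction on the tree of $r=\{\alpha_k\;;\;k\in\NN\}$. Let $\varphi$ be a sentence with sorts less than $n$, and let $\beta_0<\dots<\beta_n$ be the first elements of an infinite node $s$. By Theorem~\ref{local}, $\varphi$ holds in $\MM(s,i)$ iff it holds in $\MM(\{\beta_0,\ldots,\beta_n\},0)$, built from any generic structure on the tree of this finite node. By Lemma~\ref{generic}, that construction can be made in $V_{\omega+\beta_n+\omega}$. So there is a formula $\psi$, depending only on $\varphi$ and $n$, such that
\[
\MM(s,i)\models\varphi\iff V_\gamma\models\psi(\beta_0,\ldots,\beta_n)
\]
for every limit ordinal $\gamma\ge\omega+\beta_n+\omega$.

Since the $\alpha_k$ are increasing limit ordinals, we have $\omega+\alpha_k+\omega\le\alpha_{k+2}$. By~(S), the models $\MM(r,0)$ and $\MM(r^+,1)$ therefore agree on $\varphi$. By Theorem~\ref{shift}, $\MM(r,0)$ satisfies the whole ambiguity scheme.

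Now $\MM(r,0)$ is the full type structure over $\PP(A(r,0))$ in the permutation model given by our atoms, the group $G$ and finite supports. We apply the theorem of Jech and Sochor~\cite[Theorem~6.1]{jech}: for any fixed ordinal $\eta$, the first $\eta$ levels of the hierarchy over the atoms of a permutation model are $\in$-isomorphic to the first $\eta$ levels over some set in a model of ZF. With $\eta=\omega\cdot3$, we get a model of ZF with an ambiguous set.

\smallskip
Conversely, work in ZF and let $B$ be ambiguous. Let $\theta_k$ be the least ordinal which has no injection into $\wp^k(B)$.

The set $B$ is infinite, since a finite cardinality is described by a sentence. Hence $\theta_2>\omega$, and all the $\theta_k$ are uncountable cardinals, by ambiguity. If we had $\theta_0=\theta_1$, all the $\theta_k$ would be equal, whereas $\theta_0<\theta_3$ by Hartogs's theorem. So $\theta_0<\theta_1$, and the sequence is strictly increasing.

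The $L_\delta$, for $\delta$ a limit ordinal less than $\theta_n$, are up to isomorphism the well founded relations on subsets of $\wp^n(B)$ which satisfy a certain fixed sentence. Therefore $(L_{\theta_n},\in,\theta_0,\ldots,\theta_{n-1})$ is interpreted in the type structure over $B$, by formulas which depend only on $n$. Ambiguity gives, for all $k$,
\begin{equation}\tag{$*$}\label{star}
(L_{\theta_{k+1}},\in,\theta_0,\ldots,\theta_k)\equiv(L_{\theta_{k+2}},\in,\theta_1,\ldots,\theta_{k+1}).
\end{equation}

Write $\theta_k=\aleph^L_{\alpha_k+m_k}$, where $\alpha_k$ is zero or a limit ordinal and $m_k\in\NN$. By condensation, $L_{\theta_{k+1}}$ has the same cardinals as $L$ below $\theta_{k+1}$. So $\alpha_k$ and $m_k$ are uniformly definable from $\theta_k$ in this structure. By~(\ref{star}), all the $m_k$ are equal. Hence the $\alpha_k$ are strictly increasing, and $\alpha_0\ne0$ because $\alpha_1\ne0$.

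Since $L$ satisfies GCH, we have $V^L_{\alpha_k}\subseteq L_{\theta_k}$. So $V^L_{\alpha_k}$ is the set of elements of $L_{\theta_{k+1}}$ of rank less than $\alpha_k$. By~(\ref{star}) again, the $\alpha_k$ satisfy the equivalences of~(S) for the sets $V^L_\alpha$.

The finite increasing sequences of limit ordinals below $\sup_k\alpha_k$ which satisfy these equivalences, as far as they make sense, form a tree in $L$. This tree has an infinite branch. Since well foundedness is absolute, it has one in $L$. Thus $L$ satisfies ZFC + (S).
\end{proof}

\begin{rem}\label{strength}
The axiom~(S) follows from the existence of an $\omega$-Erd\H{o}s cardinal $\kappa$~\cite{kanamori}: take for the $\alpha_k$ limit ordinals which are indiscernible in $(V_\kappa,\in)$.

On the other hand, an ambiguous set gives an inaccessible cardinal in $L$. Let $H$ be the set of elements definable in some $L_{\theta_{k+1}}$ from $\theta_0,\ldots,\theta_k$. By~(\ref{star}), shifting the definitions gives a map $j:H\to H$, such that $\vec x$ satisfies in $L_{\theta_{k+1}}$ the same formulas as $j(\vec x)$ in $L_{\theta_{k+2}}$, for $k$ large enough. Let $\kappa\le\theta_0$ be the least ordinal of $H$ moved by $j$. Clearly $\kappa>\omega$.

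If $\kappa$ were the successor of a cardinal $\delta$ in $L$, then $\delta$ would be in $H$ and fixed by $j$, and so would $\kappa$. Suppose that $\kappa$ has cofinality $\delta<\kappa$ in $L$, and let $f:\delta\to\kappa$ be the first cofinal map in $L$. Then $f$ and $j(f)$ have domain $\delta$ and agree on $H\cap\delta$. They are equal, since their first difference would be in $H$. This gives $j(\kappa)=\kappa$, which is again false. So $\kappa$ is a regular limit cardinal of $L$.

Thus the ambiguity scheme, even with a polarity, is consistent relative to type theory with infinity, but its truth in a full model needs large cardinals.
\end{rem}

\end{document}
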